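\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Fix}{\mathbf{Fix}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Map}{Map}
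\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\sh}{sh}

\title{Unicity and classification of homotopy theories of $(\infty,\infty)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the presentable fixed points of weak enrichment in which cells detect equivalences.
Exactly one of them has a compact unit, which gives a unicity theorem for $(\infty,\infty)$-categories whose axioms involve no universal property.
In general, such a fixed point is determined by a rule saying which cells count as equivalences, and we identify the rules that occur.
The inductive and coinductive rules are the least and greatest elements of a poset into which every small poset embeds.
We prove that every equivalence between two of these theories is given by reversing cells, and we determine the possible automorphism groups.
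The main tool is a description of the quotients of an $(\infty,\infty)$-category by saturated classes of cells.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The morphisms between two objects of a higher category are the objects of another higher category.
In finite dimensions, this observation can serve as a definition.
Write $\cV\Cat$ for the $\infty$-category of categories weakly enriched in a symmetric monoidal $\infty$-category $\cV$, as constructed by Gepner and Haugseng \cite{GH}.
Starting from spaces and enriching $n$ times produces the $\infty$-category $\Cat_{(\infty,n)}$.
The result agrees with the other standard models \cite{Hau}, and the Unicity Theorem of Barwick and Schommer-Pries \cite{BSP} accounts for the agreement.
A short list of axioms has only one solution, and the symmetries of that solution are the $2^n$ ways of reversing cells.

In infinite dimensions the recursion has no base case, and it becomes an equation
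\begin{equation}\label{eq:fix}
\cV\simeq\cV\Cat .
\end{equation}
The usual description of equivalences also loses its base case:
\begin{itemize}
\item[$(*)$] a $k$-cell is an equivalence if and only if it has an inverse up to $(k+1)$-cells that are equivalences.
\end{itemize}
Reading $(*)$ inductively leads to the limit
\[
\Cat_{(\infty,\infty)}:=\varprojlim\left(\dots\to\Cat_{(\infty,2)}\to\Cat_{(\infty,1)}\to\Cat_{(\infty,0)}\right)
\]
along the functors that discard non-invertible top cells.
Goldthorpe \cite{Gol} proved that this is the initial presentable solution of \eqref{eq:fix}; the fixed point perspective also appears in \cite{SP}.
Reading $(*)$ coinductively, as in \cite{Che}, leads to a proper reflective subcategory of $\Cat_{(\infty,\infty)}$.
Ozornova, Rovelli and Walde \cite{ORW} and Gepner and Heine \cite{GHe} study this subcategory and compare it with the limit of the $\Cat_{(\infty,n)}$ along the localisation functors.

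These results concern particular homotopy theories.
They leave open the questions that the Unicity Theorem answers in finite dimensions: which theories exist, what their symmetries are, and which intrinsic property singles out the standard one.
In this paper, we answer these questions.

By a \emph{fixed point} we mean a presentably symmetric monoidal $\infty$-category $\cV$ with a symmetric monoidal equivalence \eqref{eq:fix}.
An object $A$ of a fixed point has a suspension $\Sigma A\in\cV$, namely the $\cV$-category freely generated by two objects with hom $A$ from the first to the second.
The iterated suspensions $\Sigma^n\one$ of the unit are the \emph{cells} of $\cV$.
We call $\cV$ a \emph{theory of $(\infty,\infty)$-categories}, or just a \emph{theory}, if the functors $\Map(\Sigma^n\one,-)$ jointly detect equivalences.
This is the counterpart of the weak generation axiom of \cite{BSP}.
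We do not assume that the tensor product is cartesian, or that $\cV$ is related to any known model.

\begin{maintheorem}[Theorem~\ref{thm:unicity}]\label{thm:A}
Every theory whose unit is compact is equivalent to $\Cat_{(\infty,\infty)}$, by a unique equivalence of fixed points.
\end{maintheorem}

The versality axiom of \cite{BSP} and the initiality in \cite{Gol} compare a candidate with all of its competitors.
The hypotheses of Theorem~\ref{thm:A} concern $\cV$ alone.

Without compactness, the only freedom in choosing a theory lies in how one reads $(*)$.
A \emph{notion of equivalence} assigns to every $X\in\Cat_{(\infty,\infty)}$ a class of cells that contains the identities, is closed under composition and satisfies $(*)$.
These classes must be compatible with functors, homs and quotients (Definition~\ref{def:notion}).
The notion is \emph{accessible} if all of its equivalences are images of a small set of them.

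\begin{maintheorem}[Theorem~\ref{thm:class}]\label{thm:B}
The $\infty$-category of theories is equivalent to the poset of accessible notions of equivalence.
The theory attached to $\cE$ is the full subcategory of $\Cat_{(\infty,\infty)}$ on the objects in which every $\cE$-equivalence is invertible, with its cartesian product.
Moreover, the theories form a coreflective subcategory of the $\infty$-category of all fixed points.
\end{maintheorem}

We next forget the equivalence \eqref{eq:fix} and compare theories as bare $\infty$-categories.
A sequence $\sigma=(\sigma_1,\sigma_2,\dots)\in(\Z/2)^{\N}$ acts on $\Cat_{(\infty,\infty)}$ by reversing the $k$-cells whenever $\sigma_k=1$.
Write $\sh\sigma:=(\sigma_2,\sigma_3,\dots)$.

\begin{maintheorem}[Theorems~\ref{thm:rigid} and~\ref{thm:groups}]\label{thm:C}
For theories $\cV$ and $\cV'$, the space of equivalences of $\infty$-categories $\cV\to\cV'$ is the discrete set of those $\sigma$ with $\sigma\cV=\cV'$.
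A subgroup $G\leq(\Z/2)^{\N}$ is the automorphism group of some theory if and only if $\sh^{-1}(G)=G$.
\end{maintheorem}

For example, there is a theory in which cells can be reversed in any finite set of dimensions, but in no infinite set.
The next result measures how many theories there are.

\begin{maintheorem}[Theorems~\ref{thm:many} and~\ref{thm:vopenka}]\label{thm:D}
Every small poset embeds into the poset of theories, with distinct elements going to inequivalent $\infty$-categories.
All notions of equivalence are accessible if and only if Vop\v{e}nka's principle holds.
\end{maintheorem}

The classification rests on a result about a single $(\infty,\infty)$-category $X$.
Call a class of cells of $X$ \emph{saturated} if it contains the identities, is closed under composition and satisfies $(*)$.
Call a functor \emph{$\infty$-surjective} if it is essentially surjective on all iterated homs.

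\begin{maintheorem}[Theorem~\ref{thm:quotient}]\label{thm:E}
For a saturated class $S$, the universal functor $X\to X/S$ inverting $S$ is $\infty$-surjective and inverts no cell outside $S$.
Every $\infty$-surjection out of $X$ has this form.
\end{maintheorem}

For the largest saturated class, $X/S$ is the coinductive completion of \cite{ORW}.
The connection between that completion and $\infty$-surjectivity was conjectured by Loubaton \cite{Lou25} and proved in \cite{ORW}.
Related saturation conditions for marked strict $\infty$-categories are studied by Henry and Loubaton \cite{HL}.

\subsection{Organisation of paper}

Section~\ref{sec:quot} takes place inside $\Cat_{(\infty,\infty)}$.
We introduce saturated classes in Section~\ref{ssec:sat} and prove Theorem~\ref{thm:E} in Section~\ref{ssec:quot}.
In Section~\ref{ssec:notions}, we match notions of equivalence with the full subcategories that are closed under limits and solve \eqref{eq:fix}.

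Section~\ref{ssec:class} treats abstract fixed points and proves Theorems~\ref{thm:A} and~\ref{thm:B}.
We compute the equivalences between theories in Section~\ref{ssec:rigid}, and construct the examples for Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{ssec:exotic}.
Section~\ref{ssec:noncell} shows that some fixed points are not theories.
We do not classify those beyond the coreflection in Theorem~\ref{thm:B}.
One calculation is deferred to Appendix~\ref{adx}.

\subsection{Notation and terminology}\label{ssec:not}

An $\infty$-category is an $(\infty,1)$-category, and ``small'' refers to a fixed Grothendieck universe.
We abbreviate $\bC:=\Cat_{(\infty,\infty)}$.
For $X\in\bC$, write $X^\simeq$ for its space of objects, $X(x,y)\in\bC$ for its homs, and $\kappa_nX$ for its largest sub-$(\infty,n)$-category.

The \emph{iterated homs} of $X$ are defined recursively.
The only one of depth $0$ is $X$, and those of depth $d+1$ are the homs of those of depth $d$.
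A \emph{$d$-cell} is an object of an iterated hom of depth $d$.
Put $D_d:=\Sigma^d*$ and $\partial D_d:=\Sigma^d\emptyset$.
The fibres of $\Map(\Sigma^dA,X)\to\Map(\partial D_d,X)$ are then the spaces $\Map(A,H)$, where $H$ is an iterated hom of depth $d$.
A \emph{class of cells} is a union of components of $\coprod_{d\geq1}\Map(D_d,X)$.
We write $u*_jv$ for the composite of two $k$-cells along a $j$-cell, in diagrammatic order, and $gf:=f*_{k-1}g$.
A cell is \emph{invertible} if it is an equivalence in $\kappa_1H$, where $H$ is the iterated hom in which it is a $1$-cell.
The reader should keep this fixed meaning of ``invertible'' apart from the varying notions of equivalence.

We use the following known results.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:theta}
$\bC$ is the $\infty$-category of complete Segal $\Theta$-spaces; see \cite{Rez,BSP,Hau} for finite dimensions and \cite{Lou24} for the limit.
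Thus $\Theta$ is a dense full subcategory of compact objects, each of which is the colimit of its globular diagram of cells.
The cells detect equivalences, and $X\simeq\varinjlim_n\kappa_nX$.
The $0$-truncated objects of $\bC$ form the category of \emph{gaunt} strict $\omega$-categories (those whose only invertible cells are identities) and strict functors.

\item\label{P:inv}
Completeness says that $\Map(D_{d-1},X)\to\Map(D_d,X)$ is the inclusion of the invertible $d$-cells.
Hence a cell of a limit is invertible exactly when all its projections are, and a cell inverted in a filtered colimit is inverted at some stage.
For any class of cells $T$, pushing out along maps $D_d\to D_{d-1}$ gives a functor $X\to X[T^{-1}]$.
It identifies $\Map(X[T^{-1}],Y)$ with the components of $\Map(X,Y)$ on the functors that invert $T$.

\item\label{P:unit}
Let $L:\cV\to\cW$ be a symmetric monoidal left adjoint between presentably symmetric monoidal $\infty$-categories, with right adjoint $U$.
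The induced functor $L_!:\cV\Cat\to\cW\Cat$ applies $L$ to homs and then completes, and its right adjoint applies $U$ to homs \cite[Theorem 5.6.6, Proposition 5.7.17]{GH}.
The unit of this adjunction at $X$ is essentially surjective, and on each hom it is the unit $X(x,y)\to UL(X(x,y))$.
A fully faithful and essentially surjective functor of $\cV$-categories is an equivalence.

\item\label{P:fact}
For each $n\geq0$ there is an orthogonal factorisation system on $\bC$.
Its left class consists of the functors that are essentially surjective on all iterated homs of depth less than $n$.
Its right class consists of the functors that are equivalences on all iterated homs of depth $n$.
See \cite{LMRSW} for finite dimensions and \cite{Lou25,GHe} for $\bC$, with varying indexing conventions.

\item\label{P:init}
$\bC$ is initial in the $\infty$-category $\Fix$ of fixed points \cite{Gol}.
The morphisms of $\Fix$ are the symmetric monoidal left adjoints equipped with a homotopy making them commute with \eqref{eq:fix}.
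\end{enumerate}

\section{Quotients of \texorpdfstring{$(\infty,\infty)$}{(oo,oo)}-categories}\label{sec:quot}

A functor in $\bC$ is \emph{conservative} if it reflects invertibility of cells of every positive dimension.
We begin with two elementary properties of $\infty$-surjections.

For an object $x$ of $H\in\bC$, let $\End^1(x):=H(x,x)$, and let $\End^{k+1}(x)$ be the endomorphism object of the identity in $\End^k(x)$.
By completeness, there is a natural isomorphism with a group of units
\begin{equation}\label{eq:pi}
\pi_k(H^\simeq,x)\cong\big(\pi_0\End^k(x)^\simeq\big)^\times\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:white}
Let $p:X\to Y$ be a functor in $\bC$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ induces a bijection on $\pi_0H^\simeq$ for every iterated hom $H$ of $X$, then $p$ is an equivalence.
In particular, a conservative $\infty$-surjection is an equivalence.
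\item If $p$ is $\infty$-surjective, then every map from $D_d$ or $\partial D_d$ to $Y$ lifts to $X$.
If also $qp$ is $\infty$-surjective, then so is $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), formula \eqref{eq:pi} shows that $p$ is an equivalence on every $H^\simeq$.
Since $\partial D_{d+1}=D_d\sqcup_{\partial D_d}D_d$, induction on $d$ shows that $p$ is an equivalence on $\Map(\partial D_d,-)$ and on $\Map(D_d,-)$.
Now let $p$ be a conservative $\infty$-surjection.
It is surjective on each $\pi_0H^\simeq$.
It is also injective there, because an invertible cell $pu\to pv$ lifts to a cell $u\to v$, which must be invertible.

The lifts in (ii) are built by the same induction on $d$.
They show that every iterated hom of $Y$ receives one of $X$, which gives the last claim.
\end{proof}

\subsection{Saturated classes}\label{ssec:sat}

\begin{definition}\label{def:sat}
A class $S$ of cells of $X\in\bC$ is \emph{saturated} if the following hold.
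\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $S$ contains all identities, and is closed under all compositions $*_j$.
\item\label{S2} A cell $f:u\to v$ lies in $S$ if and only if there are a cell $g:v\to u$ and cells $gf\to1_u$ and $fg\to1_v$ that lie in $S$.
\end{enumerate}
For parallel cells $u$ and $v$, write $u\sim_Sv$ if $S$ contains a cell $u\to v$.
\end{definition}

The condition in \ref{S2} is symmetric in $f$ and $g$, so $g$ lies in $S$ too.
Hence $\sim_S$ is an equivalence relation, and it is compatible with composition by \ref{S1}.
A saturated class contains all invertible cells, since these lie in the components of identities.

We will often use the following consequence of \ref{S2}.
If a functor inverts all the $(k+1)$-cells in $S$, then it inverts all the cells in $S$ of lower dimension.

\begin{example}\label{ex:sat}
The class of cells inverted by any functor satisfies \ref{S1} and the ``if'' half of \ref{S2}.
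For an $\infty$-surjection this class is saturated, because an inverse and the two invertible cells that witness it can be lifted.
In an $(\infty,n)$-category, the invertible cells form the only saturated class.
\end{example}

\begin{lemma}\label{lem:glue}
Restriction identifies saturated classes on $X$ with families of saturated classes $S_{x,y}$ on the homs $X(x,y)$ such that composition sends each pair of $k$-cells in $S_{x,y}\times S_{y,z}$ into $S_{x,z}$.
\end{lemma}
\begin{proof}
A saturated class restricts to such a family, and the family determines its $1$-cells by \ref{S2}.
Conversely, such a family is stable under whiskering by invertible $1$-cells, so it defines a class of cells of $X$ of dimension at least $2$.
The objects of $X$ and the $\sim_{S_{x,y}}$-classes of $1$-cells form an ordinary category.
Add to the class those $1$-cells that are isomorphisms in this category.
The result satisfies \ref{S1} and \ref{S2}.
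\end{proof}

\subsection{The quotient by a saturated class}\label{ssec:quot}

For a functor $p:X\to Y$, let $X\to X_n\to Y$ be its $n$th factorisation from \ref{P:fact}.
Orthogonality assembles the $X_n$ into a tower under $X$ and over $Y$.
Put $X_\infty:=\varprojlim_nX_n$.

\begin{lemma}\label{lem:tower}
Suppose that the class $S$ of cells inverted by $p$ is saturated.
Then $X\to X_\infty$ is $\infty$-surjective and inverts exactly $S$.
In particular, if $p$ is conservative, then $X\simeq X_\infty$.
\end{lemma}
\begin{proof}
The functor $X_n\to Y$ reflects invertibility of cells of dimension greater than $n$.
Thus $X\to X_n$ inverts the cells of $S$ in those dimensions, and hence all of $S$.
It inverts no other cell, since $p$ factors through it.
The same then holds for $X\to X_\infty$.

Let $H$ be an iterated hom of $X$ of depth $d$, and let $H_n$ be the corresponding iterated hom of $X_n$.
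For $n\geq d+2$, the functor $H\to H_n$ is essentially surjective on objects and on homs.
Therefore $\pi_0H_n^\simeq$ is the set of $\sim_S$-classes of objects of $H$, which does not depend on $n$.
Applying this to $H(x,x)$ and using \eqref{eq:pi}, we see that the tower $\pi_1(H_n^\simeq,x)$ is eventually constant for each $x\in H$.
The Milnor sequence now identifies $\pi_0\varprojlim_nH_n^\simeq$ with the set of $\sim_S$-classes.
So $H\to\varprojlim_nH_n$ is essentially surjective.
The last claim follows from Lemma~\ref{lem:white}.
\end{proof}

To use this lemma, we need some functor that inverts a given saturated class and nothing else.
Functors from $X$ to finite-dimensional categories will not do, since they invert every saturated class.
We apply such functors to a filtration of $X$ instead.

\begin{lemma}\label{lem:exact}
For every saturated class $S$ on $X$, there is a functor $X\to Y$ that inverts exactly $S$.
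\end{lemma}
\begin{proof}
Fix $n\geq0$.
Consider all cells of dimension at most $n$, together with those cells of $S$ whose iterated sources and targets of dimension greater than $n$ lie in $S$.
This collection is closed under sources, targets, identities and composition.
The maps $\theta\to X$, for $\theta\in\Theta$, that send every cell into it therefore form a complete Segal $\Theta$-subspace $X^{(n)}\subseteq X$.
The $X^{(n)}$ increase with $n$, and $X\simeq\varinjlim_nX^{(n)}$.

The inclusion of sets into $\bC$ has a left adjoint $h_0$, which takes the set of objects modulo zigzags of $1$-cells.
This functor preserves finite products.
Applying \ref{P:unit} to it $n$ times gives a functor $r:X^{(n)}\to h_nX^{(n)}$.
It is essentially surjective on iterated homs of depth at most $n$, and it is $H\to h_0H$ on those of depth $n$.

We claim that $r$ inverts exactly those cells of $X^{(n)}$ that lie in $S$.
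Above dimension $n$, every cell of $X^{(n)}$ lies in $S$ and is inverted.
For $k\leq n$, we show by descending induction that two parallel $k$-cells become equivalent under $r$ if and only if they are $\sim_S$-related.
For $k=n$, this holds because $\sim_S$ is an equivalence relation.
Suppose it holds for some $k\geq1$.
Since an inverse can be lifted, a $k$-cell $f$ is inverted if and only if there is $g$ with $gf\sim_S1$ and $fg\sim_S1$.
By \ref{S2}, this means $f\in S$.
Since invertible $k$-cells can be lifted, the statement for $k-1$ follows.
This proves the claim.

Let $Y_n$ be obtained from $X^{(n)}$ by inverting all of its cells that lie in $S$, and let $Y:=\varinjlim_nY_n$.
The induced functor $X\to Y$ inverts $S$.
Any cell that it inverts is already inverted in some $Y_n$, by \ref{P:inv}.
Such a cell lies in $S$, because $r$ factors through $Y_n$.
\end{proof}

\begin{theorem}\label{thm:quotient}
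For every saturated class $S$ on $X$, there is an $\infty$-surjection $X\to X/S$ that inverts exactly $S$.
Any $\infty$-surjection $p:X\to Y$ that inverts exactly $S$ exhibits $Y$ as $X[S^{-1}]$.
Consequently, the $\infty$-surjections out of $X$ form a poset, isomorphic to the poset of saturated classes on $X$.
\end{theorem}
\begin{proof}
Existence follows from Lemmas~\ref{lem:exact} and~\ref{lem:tower}.

Let $p$ be as stated.
It lies in the left class of every factorisation system in \ref{P:fact}.
By Lemma~\ref{lem:tower}, a conservative functor is a limit of functors in the right classes.
So $p$ is left orthogonal to all conservative functors.
Applied to the diagonal $Z\to Z\times Z$, this says that $\Map(Y,Z)\to\Map(X,Z)$ is an inclusion of components.

It remains to extend a functor $F:X\to Z$ that inverts $S$ along $p$.
The functor $(p,F):X\to Y\times Z$ inverts exactly $S$.
By Lemma~\ref{lem:tower}, it factors through an $\infty$-surjection $X\to X_\infty$ that inverts exactly $S$.
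By Lemma~\ref{lem:white}(ii), the projection $X_\infty\to Y$ is $\infty$-surjective.
It is also conservative, because every cell of $X_\infty$ comes from $X$.
So it is an equivalence, and $Y\simeq X_\infty\to Z$ is the required extension.
The last assertion now follows from Example~\ref{ex:sat}.
\end{proof}

\subsection{Notions of equivalence}\label{ssec:notions}

We now choose a saturated class on every $(\infty,\infty)$-category at once.
The definition is modelled on that of a radical in algebra.

\begin{definition}\label{def:notion}
A \emph{notion of equivalence} $\cE$ assigns to each $X\in\bC$ a saturated class $\cE(X)$, subject to the following conditions.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Every functor $X\to Y$ sends $\cE(X)$ into $\cE(Y)$.
\item\label{E2} The class $\cE(X(x,y))$ is the restriction of $\cE(X)$.
\item\label{E3} If an $\infty$-surjection $p:X\to Y$ inverts only cells of $\cE(X)$, then $p^{-1}\cE(Y)=\cE(X)$.
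\end{enumerate}
Notions of equivalence are ordered by inclusion.
Say that $X$ is \emph{$\cE$-complete} if every cell in $\cE(X)$ is invertible, and let $\bC_\cE\subseteq\bC$ be the full subcategory of such objects.
\end{definition}

\begin{definition}
A full subcategory $\cV\subseteq\bC$, closed under equivalence, is \emph{determined by homs} if an object lies in $\cV$ exactly when all of its homs do.
\end{definition}

\begin{lemma}\label{lem:prod}
Suppose that saturated classes $\cE(X)$ satisfy \ref{E1}.
Then a $k$-cell $(u,v)$ of $X\times Y$ lies in $\cE(X\times Y)$ if and only if $u\in\cE(X)$ and $v\in\cE(Y)$.
\end{lemma}
\begin{proof}
The projections give one implication.
For the other, let $x$ be the target object of $u$ and $y$ the source object of $v$.
Then $(u,v)\simeq(u,1_y)*_0(1_x,v)$, where $1_x$ and $1_y$ are iterated identities.
The two factors are the images of $u$ and $v$ under the functors $(-,y)$ and $(x,-)$.
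Now apply \ref{E1} and \ref{S1}.
\end{proof}

\begin{theorem}\label{thm:birkhoff}
The assignment $\cE\mapsto\bC_\cE$ is an order-reversing bijection from notions of equivalence to full subcategories of $\bC$ that are closed under small limits and determined by homs.
Each $\bC_\cE$ is reflective.
The reflection is $X\to X/\cE(X)$, and it preserves finite products.
\end{theorem}
\begin{proof}
Let $\cE$ be a notion of equivalence.
Every cell of $X/\cE(X)$ comes from $X$, so this quotient is $\cE$-complete by \ref{E3}.
It is the reflection of $X$ into $\bC_\cE$ by \ref{E1} and Theorem~\ref{thm:quotient}.
In particular, $\bC_\cE$ is closed under limits, and $\cE(X)$ is the class of cells inverted by all functors from $X$ to objects of $\bC_\cE$.
The subcategory is determined by homs, by \ref{E2} and \ref{S2}.
The functor $X\times Y\to X/\cE(X)\times Y/\cE(Y)$ is $\infty$-surjective, and it inverts exactly $\cE(X\times Y)$ by Lemma~\ref{lem:prod}.
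Hence the reflection preserves finite products.

Conversely, let $\cV$ be closed under limits and determined by homs.
Define $\cE(X)$ to be the class of cells inverted by all functors from $X$ to objects of $\cV$.
Condition \ref{E1} is immediate.
Since $X$ has only a small set of cells up to equivalence, taking a product gives a single functor $p:X\to Y$, with $Y\in\cV$, that inverts exactly $\cE(X)$.

Consider the tower $(X_n)$ of $p$.
Each iterated hom of $X_n$ of depth $n$ is equivalent to an iterated hom of $Y$, so $X_n\in\cV$.
Therefore $X\to X_n$ also inverts exactly $\cE(X)$.
Given a $k$-cell in $\cE(X)$, we can lift its inverse in $X_{k+2}$ to $X$, together with the two invertible $(k+1)$-cells that witness it.
This shows that $\cE(X)$ is saturated.
By Lemma~\ref{lem:tower},
\[
X/\cE(X)\simeq\varprojlim_nX_n\in\cV .
\]
It follows that $X\in\cV$ if and only if all cells of $\cE(X)$ are invertible.

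For \ref{E3}, Theorem~\ref{thm:quotient} shows that every functor from $X$ to an object of $\cV$ factors through the given $\infty$-surjection.

For \ref{E2}, the homs of $X/\cE(X)$ lie in $\cV$, so $\cE(X(x,y))\subseteq\cE(X)$.
By Lemmas~\ref{lem:prod} and~\ref{lem:glue}, the classes $\cE(X(x,y))$ are the restrictions of a saturated class $S$ on $X$.
By Theorem~\ref{thm:quotient}, the homs of $X/S$ are the quotients $X(x,y)/\cE(X(x,y))$, which lie in $\cV$.
Hence $X/S\in\cV$, and so $\cE(X)\subseteq S$.
\end{proof}

\begin{definition}
A notion of equivalence $\cE$ is \emph{accessible} if there is a small set of pairs $(J,j)$, each with $j$ a $1$-cell in $\cE(J)$, with the following property.
For every $X$, each $1$-cell in $\cE(X)$ is equivalent to the image of some $j$ under a functor $J\to X$.
\end{definition}

\begin{proposition}\label{prop:acc}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
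\item $\cE$ is accessible;
\item $\bC_\cE$ is presentable;
\item $\bC_\cE\subseteq\bC$ is closed under $\lambda$-filtered colimits for some small regular cardinal $\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i).
By \ref{E2}, the $\cE$-complete objects are the local objects for the small set of maps $\Sigma^dJ\to\Sigma^d(J[j^{-1}])$, which gives (ii).
A right adjoint between presentable $\infty$-categories is accessible \cite[Proposition 5.4.7.7]{HTT}, so (ii) implies (iii).

Assume (iii), and write $X$ as a $\lambda$-filtered colimit of $\lambda$-compact objects $J_i$.
Then $X/\cE(X)\simeq\varinjlim_iJ_i/\cE(J_i)$ in $\bC$.
By \ref{P:inv}, each $1$-cell in $\cE(X)$ comes from some $\cE(J_i)$.
This gives (i).
\end{proof}

\begin{example}\label{ex:extremes}
The invertible cells form the least notion of equivalence, the \emph{inductive} one, for which $\bC_\cE=\bC$.

Call a cell \emph{reversible} if it belongs to some class satisfying the ``only if'' half of \ref{S2}.
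Functors preserve reversible cells.
Hence the objects whose reversible cells are all invertible form a subcategory that is closed under limits, and this subcategory is clearly determined by homs.
Its notion of equivalence contains the reversible cells, and it contains no others because it is saturated.
So the reversible cells form the greatest notion of equivalence, the \emph{coinductive} one.
Reversibility is witnessed by countably many cells, so this notion satisfies Proposition~\ref{prop:acc}(iii) with $\lambda=\aleph_1$.
\end{example}

\begin{remark}
Let $\Cat_\omega$ be the limit of the $\Cat_{(\infty,n)}$ along the localisation functors.
By \cite{ORW}, it is a reflective subcategory of $\bC$ that is strictly smaller than the coinductive one.
It is therefore not determined by homs, and it is not one of the $\bC_\cE$.
\end{remark}

\section{Classifying theories}\label{sec:class}

We now turn to abstract fixed points.
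By \ref{P:init}, a fixed point $\cV$ receives a unique morphism of fixed points $L:\bC\to\cV$.
Let $U$ be its right adjoint, with unit $\eta$ and counit $\varepsilon$.
Since $L$ commutes with suspension, $LD_n\simeq\Sigma^n\one$.
Thus $\cV$ is a theory if and only if $U$ reflects equivalences.

\subsection{The notion of equivalence of a fixed point}\label{ssec:class}

The key point is that \eqref{eq:fix} forces the adjunction $L\dashv U$ to be idempotent.

\begin{proposition}\label{prop:idem}
For every fixed point $\cV$, there is an accessible notion of equivalence $\cE_\cV$ such that $\eta_X:X\to ULX$ is the quotient by $\cE_\cV(X)$.
The functor $U$ takes values in $\bC_{\cE_\cV}$, and $U\varepsilon$ is an equivalence.
\end{proposition}
\begin{proof}
Under the equivalences $\bC\simeq\bC\Cat$ and $\cV\simeq\cV\Cat$, the functor $L$ corresponds to $L_!$.
By uniqueness of adjoints, their units correspond as well.
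Hence \ref{P:unit} gives the following for every $X$.
\begin{equation}\label{eq:self}
\text{The functor $\eta_X$ is essentially surjective, and on $X(x,y)$ it is equivalent to $\eta_{X(x,y)}$.}
\end{equation}
By induction on depth, every $\eta_X$ is $\infty$-surjective.

For $Y\in\cV$, the functor $\eta_{UY}$ has the retraction $U\varepsilon_Y$, so it is conservative.
By Lemma~\ref{lem:white}, it is an equivalence.
Therefore so is $U\varepsilon_Y$, and so is the section $UL\eta_X$ of $U\varepsilon_{LX}$.
By \cite[Proposition 5.2.7.4]{HTT}, the functor $UL$ is the reflection onto the subcategory of those $X$ for which $\eta_X$ is an equivalence.
This subcategory contains the image of $U$.
It is presentable because $UL$ is accessible, and it is determined by homs by \eqref{eq:self}.
Theorem~\ref{thm:birkhoff} and Proposition~\ref{prop:acc} complete the proof.
\end{proof}

\begin{theorem}\label{thm:class}
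For every accessible notion of equivalence $\cE$, the cartesian monoidal $\infty$-category $\bC_\cE$ is a theory.
For any fixed point $\cW$,
\[
\Map_{\Fix}(\bC_\cE,\cW)\simeq
\begin{cases}
* & \text{if }\cE\subseteq\cE_\cW,\\
\emptyset & \text{otherwise.}
\end{cases}
\]
The resulting functor $\bC_{\cE_\cW}\to\cW$ is fully faithful, and it is an equivalence if and only if $\cW$ is a theory.
\end{theorem}
\begin{proof}
Let $Q:\bC\to\bC_\cE$ be the reflection.
It preserves finite products, so $\bC_\cE$ is presentable and cartesian closed, and $Q$ is a symmetric monoidal localisation.
By \ref{P:unit}, the functor $Q_!$ is the reflection of $\bC\Cat\simeq\bC$ onto the objects whose homs are $\cE$-complete.
These are the $\cE$-complete objects.
We obtain an equivalence $\bC_\cE\simeq\bC_\cE\Cat$ for which $Q$ is a morphism of fixed points.
The right adjoint of $Q$ is fully faithful, so $\bC_\cE$ is a theory, and its notion of equivalence is $\cE$.

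Write $\Map^\otimes$ for the space of symmetric monoidal left adjoints.
For fixed points $\cV$ and $\cW$, the space $\Map_{\Fix}(\cV,\cW)$ is the equaliser of the two maps
\[
\Map^\otimes(\cV,\cW)\rightrightarrows\Map^\otimes(\cV\Cat,\cW)
\]
that send $F$ to $\cV\Cat\simeq\cV\to\cW$ and to $\cV\Cat\to\cW\Cat\simeq\cW$.
Precomposition with $Q$ and $Q_!$ maps this diagram for $\cV=\bC_\cE$ to the diagram for $\cV=\bC$.
It is an inclusion of components on both terms, by the universal property of symmetric monoidal localisations \cite[Proposition 4.1.7.4]{HA}.
Since $\Map_{\Fix}(\bC,\cW)$ is contractible, $\Map_{\Fix}(\bC_\cE,\cW)$ is contractible if $L:\bC\to\cW$ factors through $Q$, and is empty otherwise.
Now $L$ factors through $Q$ exactly when $U$ takes values in $\bC_\cE$.
The essential image of $U$ is $\bC_{\cE_\cW}$, so this happens exactly when $\cE\subseteq\cE_\cW$.

The functor $\bC_{\cE_\cW}\to\cW$ is the restriction of $L$.
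It is fully faithful because $\eta$ is an equivalence on its domain.
If $\cW$ is a theory, then $\varepsilon$ is an equivalence because $U\varepsilon$ is, so the functor is an equivalence.
The converse was shown in the first paragraph.
\end{proof}

\begin{theorem}[Unicity]\label{thm:unicity}
If $\cV$ is a fixed point whose unit is compact, then $L:\bC\to\cV$ is fully faithful.
If $\cV$ is also a theory, then $L$ is an equivalence.
\end{theorem}
\begin{proof}
By Example~\ref{ex:sat}, every $(\infty,n)$-category is $\cE_\cV$-complete.
For any $X\in\bC$, compactness of the unit therefore gives
\[
(ULX)^\simeq\simeq\Map\Big(\one,\varinjlim_nL\kappa_nX\Big)\simeq\varinjlim_n(UL\kappa_nX)^\simeq\simeq\varinjlim_n(\kappa_nX)^\simeq\simeq X^\simeq .
\]
So every $\eta_X$ is an equivalence on spaces of objects.
By \eqref{eq:self}, the same holds on all iterated homs, and $\eta_X$ is an equivalence by Lemma~\ref{lem:white}.
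Thus $\cE_\cV$ is the inductive notion, and Theorem~\ref{thm:class} applies.
\end{proof}

\begin{remark}
The unit of a theory is the terminal object, which is a retract of every nonempty object.
Hence $\bC$ is also the only compactly generated theory.
\end{remark}

\subsection{Equivalences between theories}\label{ssec:rigid}

The group $(\Z/2)^{\N}$ acts on $\Theta$, and hence on $\bC$.
The homs of $\sigma X$ are obtained by applying $\sh\sigma$ to the homs of $X$.
For $\bC$ itself, the next theorem is the known extension of the calculation in \cite{BSP} to infinite dimensions; see \cite{Mas}.
As in \cite{BSP}, the proof begins by recognising the cells in categorical terms.

\begin{theorem}\label{thm:rigid}
Let $\cV=\bC_\cE$ and $\cV'=\bC_{\cE'}$.
The space of equivalences of $\infty$-categories $\cV\to\cV'$ is the discrete set $\{\sigma\in(\Z/2)^{\N}:\sigma\cV=\cV'\}$.
\end{theorem}
\begin{proof}
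Both subcategories contain all $(\infty,n)$-categories.
Their limits, monomorphisms and $0$-truncated objects are as in $\bC$.
Let $\Phi:\cV\to\cV'$ be an equivalence.

Consider the $0$-truncated objects $X$ that have exactly two points, and for which every map $X\to*\sqcup*$ is constant.
These are gaunt, with two objects joined by a $1$-cell.
The object $D_1$ is one of them and embeds into each of them, and no other one embeds into $D_1$.
Therefore $\Phi D_1\simeq D_1$.
Put $\sigma_1=0$ if $\Phi$ fixes the two points of $D_1$, and $\sigma_1=1$ if it exchanges them.

Since $\cV$ is determined by homs, suspension identifies $\cV$ with the full subcategory of $\cV_{/D_1}$ on the objects whose two fibres are terminal.
The same holds for $\cV'$.
So there is an equivalence $\Phi':\cV\to\cV'$ with $\Phi\Sigma\simeq\Sigma\Phi'$.
Repeating the argument with $\Phi'$ defines $\sigma_2$, and so on.
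We find that $\Phi D_k\simeq D_k$ for every $k$, and that $\Phi$ exchanges the source and target maps $D_{k-1}\rightrightarrows D_k$ exactly when $\sigma_k=1$.

The equivalence $\Psi:=\sigma\Phi:\cV\to\sigma\cV'$ thus fixes the globular diagram of cells.
Every $\theta\in\Theta$ is the colimit of its generating cells, both in $\cV$ and in $\sigma\cV'$.
Hence $\Psi$ restricts to an automorphism of $\Theta$ that fixes the objects and the inert maps, which are the maps of underlying pasting schemes.
It therefore preserves the active maps, which are those that factor through no proper inert map.
Every map $D_k\to\theta$ factors uniquely as an active map followed by an inert map, and there is at most one active map from $D_k$ to a given object \cite{Ber}.
So $\Psi$ fixes every map $D_k\to\theta$, and hence all of $\Theta$.

It follows that $\Map(\theta,\Psi X)\simeq\Map(\theta,X)$, naturally in $\theta$ and $X$.
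By density of $\Theta$, the functor $\Psi:\cV\to\bC$ is equivalent to the inclusion.
Thus $\sigma\cV=\cV'$, and $\Phi$ is the restriction of $\sigma$.

Finally, $\cV$ is a reflective localisation of presheaves on $\Theta$, so restriction to $\Theta$ is fully faithful on colimit-preserving functors out of $\cV$.
The restrictions of distinct $\sigma$ are not isomorphic.
They have contractible spaces of automorphisms, because the objects of $\Theta$ do.
\end{proof}

\subsection{Exotic theories}\label{ssec:exotic}

Call $K\in\bC$ \emph{acyclic} if $K\to*$ is $\infty$-surjective.
This means that $K$ is nonempty and that there is a cell $u\to v$ for any parallel cells $u$ and $v$.
Iterated homs of acyclic objects are acyclic.
By Theorem~\ref{thm:quotient}, a functor out of an acyclic object factors through $*$ if and only if it inverts all cells.
We call such a functor \emph{trivial}.

\begin{lemma}\label{lem:null}
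Let $\cK$ be a family of acyclic objects.
Let $\cV(\cK)\subseteq\bC$ consist of those $X$ for which every functor from an iterated hom of a member of $\cK$ to an iterated hom of $X$ is trivial.
Then $\cV(\cK)$ is closed under limits and determined by homs.
If $\cK$ is small, then $\cV(\cK)$ is a theory.
\end{lemma}
\begin{proof}
Closure under limits follows from \ref{P:inv}, and closure under taking homs is clear.
Suppose that the homs of $X$ lie in $\cV(\cK)$, and let $H$ be an iterated hom of a member of $\cK$.
A functor $H\to X$ inverts all cells of dimension at least $2$.
The class of all cells of $H$ is saturated, so the functor inverts the $1$-cells too.
Thus $X\in\cV(\cK)$.
Finally, $\cV(\cK)$ consists of the local objects for the maps $\Sigma^dH\to D_d$, so it is presentable when $\cK$ is small.
\end{proof}

We need acyclic objects with few functors between them.
They will be strict $\omega$-categories of tables, of the kind that Steiner \cite{Ste} associates with chain complexes.

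\begin{definition}\label{def:K}
Let $A$ be a nonzero abelian group, and let $M\subseteq A$ be a submonoid that generates $A$ and satisfies $M\cap(-M)=0$.
Let $R\subseteq M\times A$ be a submonoid that contains $M\times0$, meets $0\times A$ only in zero, and projects onto $A$.
Define a strict $\omega$-category $K(M,R)$ with one object as follows.
An $n$-cell, for $n\geq1$, is a table
\[
(a_1^-,a_1^+;\ \dots;\ a_{n-1}^-,a_{n-1}^+;\ a_n)
\]
of elements of $M$ such that, writing $a_n^\pm:=a_n$,
\begin{equation}\label{eq:table}
(a_k^\pm,\ a_{k-1}^+-a_{k-1}^-)\in R\qquad\text{for }2\leq k\leq n.
\end{equation}
We call $a_n$ the \emph{label} of the cell.
The source and target are the shorter tables with labels $a_{n-1}^-$ and $a_{n-1}^+$, and identities have label $0$.
The composite $u*_jv$ has the common entries of $u$ and $v$ below level $j$.
At level $j$ it has the entries $a_j^-(u)$ and $a_j^+(v)$, and above level $j$ it has the sums of the entries of $u$ and $v$.
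\end{definition}

Composition preserves \eqref{eq:table} because $R$ is a submonoid.
The associativity, unit and interchange laws follow from the laws of a commutative monoid.
We record four properties of $K=K(M,R)$.
\begin{itemize}
\item A cell with label $0$ is an identity.
Since $M\cap(-M)=0$, it follows that $K$ is gaunt, so $K\in\bC$.
\item $K$ is acyclic, because $R$ projects onto $A$.
\item The endomorphism monoid of every cell is $M$.
In particular, the identity functor of $K$ is not trivial.
\item $\sigma K$ has the same description as $K$, with the difference in \eqref{eq:table} multiplied by $(-1)^{\sigma_k}$.
\end{itemize}

For a nonzero torsion-free abelian group $A$, choose a total order compatible with addition.
Let $K_A:=K(M,R)$, where $M:=A_{\geq0}$ and $R:=\{(a,b):a>0\}\cup\{0\}$.
Then $\sigma K_A\cong K_A$ for all $\sigma$.

\begin{lemma}\label{lem:orth}
If $\Hom(A,B)=0$, then every functor from an iterated hom of $K_A$ to an iterated hom of $K_B$ is trivial.
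\end{lemma}
\begin{proof}
Such a functor is strict.
On the endomorphisms of any cell it induces a homomorphism $A_{\geq0}\to B_{\geq0}$, which extends to $A\to B$ and hence vanishes.
Every cell $f:u\to v$ admits a cell $g:v\to u$, and both $gf$ and $fg$ are sent to identities.
So $f$ is inverted.
\end{proof}

\begin{theorem}\label{thm:many}
Every small poset embeds into the poset of theories, with distinct elements going to inequivalent $\infty$-categories.
\end{theorem}
\begin{proof}
It is enough to embed the power set of a small set $I$.
By a theorem of Shelah \cite{She}, there are nonzero torsion-free abelian groups $(A_i)_{i\in I}$ with $\Hom(A_i,A_j)=0$ for $i\neq j$.
(For countable $I$, the groups $\Z[1/p]$ will do.)
For $P\subseteq I$, let $\cV_P:=\cV(\{K_{A_i}:i\in P\})$.
By Lemma~\ref{lem:orth}, we have $K_{A_j}\in\cV_P$ if and only if $j\notin P$.
So $\cV_{P'}\subseteq\cV_P$ if and only if $P\subseteq P'$.
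By Theorem~\ref{thm:class}, this is the condition for there to be a morphism of theories $\cV_P\to\cV_{P'}$.

The collection of iterated homs of $K_A$ is stable under $(\Z/2)^{\N}$, and hence so is each $\cV_P$.
By Theorem~\ref{thm:rigid}, distinct $\cV_P$ are therefore inequivalent.
\end{proof}

\begin{example}\label{ex:adjoint}
Intermediate theories also arise from familiar conditions.
Call a cell \emph{infinitely adjointable} if it lies in a class of cells in which every member has a right adjoint whose unit and counit are members.
Arguing as in Example~\ref{ex:extremes}, the objects whose infinitely adjointable cells are invertible form a theory.
It is not the inductive theory, since it omits the $(\infty,\infty)$-category of cobordisms, which has all adjoints and is not an $\infty$-groupoid (see \cite{Gol,ORW}).
It is not the coinductive theory, since it contains $K_\Z$.
Indeed, labels add under composition, so the triangle identities force every unit and counit in $K_\Z$ to be an identity.
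\end{example}

We next ask whether accessibility is automatic.
\emph{Vop\v{e}nka's principle}, for our universe, concerns families of pairwise non-isomorphic small structures of one small signature.
It says that if such a family is not small, then some member embeds elementarily into another.
It fails if and only if there is a non-small family of small graphs with no homomorphisms among them other than identities \cite[Chapter 6]{AR}.
Its relevance to homotopical localisations was shown in \cite{CSS}.

\begin{theorem}\label{thm:vopenka}
Every notion of equivalence is accessible if and only if Vop\v{e}nka's principle holds.
\end{theorem}
\begin{proof}
Suppose that $\cE$ is not accessible.
We can then choose, for each small ordinal $\alpha$, a $1$-cell $f_\alpha\in\cE(X_\alpha)$ that is not equivalent to an image of any $f_\beta$ with $\beta<\alpha$.
Represent $(X_\alpha,f_\alpha)$ by a presheaf of Kan complexes on $\Theta$ with a chosen vertex over $D_1$.
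These are structures of one countable signature, and there is no homomorphism from an earlier one to a later one.
In particular they are pairwise non-isomorphic, so their cardinalities are unbounded.
After passing to a subsequence of strictly increasing cardinalities, no later structure embeds into an earlier one either.
So Vop\v{e}nka's principle fails.

Conversely, suppose that it fails.
Prze\'zdziecki \cite{Prz} constructs a functor $G$ from graphs to abelian groups that induces isomorphisms $\Z[\Hom(\Gamma,\Gamma')]\cong\Hom(G\Gamma,G\Gamma')$.
This gives abelian groups $A_\alpha$, one for each small ordinal, with $\End A_\alpha\cong\Z$ and $\Hom(A_\alpha,A_\beta)=0$ for $\alpha\neq\beta$.
They are torsion-free, because a group with torsion has a finite cyclic or Pr\"ufer direct summand.

Let $\cE$ correspond to $\cV(\{K_{A_\beta}\}_\beta)$ under Theorem~\ref{thm:birkhoff}, and let $\cE_\alpha$ correspond to $\cV(\{K_{A_\beta}\}_{\beta<\alpha})$.
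For a fixed $X$, the increasing classes $\cE_\alpha(X)$ eventually have a constant value $S$.
Then $X/S$ is complete for every $\cE_\alpha$, and hence for $\cE$, so $\cE(X)=S$.
If $\cE$ were accessible, all its generating pairs $(J,j)$ would therefore lie in a single $\cE_\alpha$, and we would have $\cE=\cE_\alpha$.
This is impossible, because $K_{A_\alpha}$ is $\cE_\alpha$-complete and not $\cE$-complete.
\end{proof}

To break the symmetry under reversal of cells, we use a relation $R$ that distinguishes increasing labels from decreasing ones.
The following is proved in Appendix~\ref{adx}.

\begin{proposition}\label{prop:chiral}
There is $K=K(M,R)$ with the following property.
Let $H$ be an iterated hom of $\sigma K$ of depth $d$, and let $H'$ be an iterated hom of $\tau K$ of depth $e$.
If $\sh^d\sigma$ and $\sh^e\tau$ differ in infinitely many places, then every functor $H\to H'$ is trivial.
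\end{proposition}

\begin{theorem}\label{thm:groups}
A subgroup $G\leq(\Z/2)^{\N}$ is the stabiliser of some theory if and only if $\sh^{-1}(G)=G$.
\end{theorem}
\begin{proof}
Let $\cV$ be a theory.
If $\sh\sigma$ preserves $\cV$, then so does $\sigma$, because $\cV$ is determined by homs.
The converse follows from $\sigma\Sigma X\simeq\Sigma((\sh\sigma)X)$, since $\Sigma X\in\cV$ if and only if $X\in\cV$.
So the condition is necessary.

Suppose that $\sh^{-1}(G)=G$, and take $K$ from Proposition~\ref{prop:chiral}.
Let $\cV:=\cV(\{\sigma K:\sigma\in G\})$.
The collection of iterated homs of these $\sigma K$ is stable under $G$, because $G$ is closed under prefixing zeros.
Since $G$ is also closed under $\sh$, it follows that $G$ preserves $\cV$.

Now let $\tau\notin G$ and $\sigma\in G$.
If $\sh^d\sigma$ and $\sh^e\tau$ agreed in all but finitely many places, then some shift of $\tau$ would lie in $G$, and so would $\tau$.
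Thus Proposition~\ref{prop:chiral} gives $\tau K\in\cV$.
But $\tau(\tau K)=K\notin\cV$, so $\tau$ does not preserve $\cV$.
\end{proof}

\subsection{A fixed point that is not a theory}\label{ssec:noncell}

Theorem~\ref{thm:many} shows that compactness cannot be dropped from the unicity theorem.
The hypothesis on cells cannot be dropped either.
Instead of choosing one saturated class on each $X$, we allow all of them.

\begin{proposition}\label{prop:noncell}
The full subcategory $\bM\subseteq\Fun(\Delta^1,\bC)$ on the $\infty$-surjections is a fixed point with compact unit, and it is not a theory.
\end{proposition}
\begin{proof}
The subcategory $\bM$ is closed under finite products.
It is closed under colimits, being the intersection of the left classes in \ref{P:fact}.
It is accessible, because it is cut out by the countably many conditions that
\[
\Map(D_d,X)\to\Map(\partial D_d,X)\times_{\Map(\partial D_d,Y)}\Map(D_d,Y)
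\]
be surjective on $\pi_0$.
So $\bM$ is presentable and cartesian closed.
Its unit corepresents $(X\to Y)\mapsto X^\simeq$, and is therefore compact.

By Theorem~\ref{thm:quotient}, an object of $\bM$ is a pair $(X,S)$ with $S$ saturated.
The space of maps $(X,S)\to(X',S')$ consists of those components of $\Map(X,X')$ that send $S$ into $S'$.
Thus the forgetful functor $\bM\to\bC$ is faithful, meaning an inclusion of components on mapping spaces.
It also preserves products and maps out of the unit.

To lift a $\bC$-category to an $\bM$-category is therefore to choose saturated classes on its homs that are preserved by composition.
A $\bC$-functor lifts, uniquely, exactly when it preserves these classes.
By Lemma~\ref{lem:glue}, the faithful functors $\bM\Cat\to\bC\Cat\simeq\bC$ and $\bM\to\bC$ have the same description on homotopy categories.
A faithful functor is the pullback of the functor that it induces on homotopy categories.
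Hence $\bM\Cat\simeq\bM$, and this equivalence is symmetric monoidal because both sides are cartesian.

The cells of $\bM$ are the $D_n$ with their unique saturated classes, so they corepresent $(X,S)\mapsto\Map(D_n,X)$.
They do not detect that the map from $(K_\Z,\text{identities})$ to $(K_\Z,\text{all cells})$ fails to be an equivalence.
\end{proof}

\appendix

\section{Technicalities on reversal of cells}\label{adx}

\subsection{An acyclic object that detects reversals}

\begin{proof}[Proof of Proposition~\ref{prop:chiral}]
Let $A_0:=\Z[1/2]$, $A_1:=\Z[1/3]$ and $A_2:=\Z[1/5]$, with indices read modulo $3$.
Then $\Hom(A_i,A_j)=0$ for $i\neq j$.
Put $A:=A_0\times A_1\times A_2$, write $a_i$ for the coordinates of $a\in A$, and let $M$ consist of the elements with nonnegative coordinates.
Let $R\subseteq M\times A$ consist of the pairs $(a,b)$ such that, for each $i$,
\[
b_i>0\ \Rightarrow\ a_{i+1}>0\qquad\text{and}\qquad b_i<0\ \Rightarrow\ a_{i-1}>0 .
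\]
These data satisfy the conditions of Definition~\ref{def:K}.
Let $K:=K(M,R)$.

Let $F:H\to H'$ be a functor, necessarily strict.
On the endomorphisms of any cell, $F$ induces an endomorphism of $M$.
This extends to $A$, and so it preserves each factor $A_i$.

Fix $k\geq1$ with $\sigma_{d+k+1}\neq\tau_{e+k+1}$.
We show that $F$ inverts all $k$-cells.
After reversing the $(k+1)$-cells of both $H$ and $H'$ if necessary, we may assume that $\sigma_{d+k+1}=0$ and $\tau_{e+k+1}=1$.

Fix a $(k-1)$-cell $w$ of $H$ and an index $i$.
For $0<b\in A_i$, let $v_b$ be the endomorphism of $w$ with label $b$.
For $0<a\in A_{i+1}$, we have $(a,b)\in R$, so there is a $(k+1)$-cell
\[
g(a,b):1_w\to v_b
\]
with label $a$.
Let $\varphi(a,b)\in A_{i-1}$ be the coordinate of index $i-1$ of the label of $Fg(a,b)$.

The cell $g(a+a',b)$ is the composite of $g(a,b)$ with the endomorphism of $v_b$ that has label $a'$.
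The image of that endomorphism has its label in $A_{i+1}$.
So $\varphi(a+a',b)=\varphi(a,b)$, and $\varphi$ does not depend on $a$.
Moreover,
\[
g(a,b)*_{k-1}g(a',b')=g(a+a',b+b'),
\]
so $\varphi$ is additive in $b$.
It therefore extends to a homomorphism $A_i\to A_{i-1}$, and must vanish.

The cell $Fv_b$ has a label $c\in A_i$ with $c\geq0$.
Let $\ell$ be the label of $Fg(a,b):1_{Fw}\to Fv_b$.
Since $\tau_{e+k+1}=1$, we have $(\ell,-c)\in R$.
If $c$ were positive, this would force $\varphi(a,b)=\ell_{i-1}>0$.
Hence $c=0$.

As $i$ varies, the $v_b$ generate the endomorphism monoid of $w$.
Thus $F$ sends every endomorphism of every $(k-1)$-cell to an identity.
As in Lemma~\ref{lem:orth}, it follows that $F$ inverts all $k$-cells.
Since the class of all cells of $H$ is saturated, $F$ also inverts all cells of lower dimension.
By hypothesis $k$ can be taken arbitrarily large, so $F$ is trivial.
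\end{proof}

\end{document}
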